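\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathrm X_0(\Omega)}
\newcommand{\A}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The exact range of exponents for mixed critical problems]
{The exact range of exponents for mixed local-nonlocal quasilinear critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
-\Delta_p u+(-\Delta_p)^s u=\lambda|u|^{q-2}u+|u|^{p^*-2}u
$$
in a smooth bounded open set $\Omega\subset\R^N$, with zero exterior data, $0<s<1<p<N$ and $1<q<p^*$. Let $q_s=(1-s)p+sp^*$. For $N\ge p+p^2(1-s)$ we prove a sharp alternative. If $q\notin[p,q_s]$, there are infinitely many solutions for every $\lambda>0$. If $q\in[p,q_s]$ and $\Omega$ is star-shaped, there is no nontrivial solution, of any sign, for small $\lambda$. In the remaining dimensions we obtain infinitely many solutions for every $\lambda>0$ when $q<p$ or $q>p^*-1$, and for all $q>q_s$ in balls with $N\geq4$. We also prove a nonexistence theorem for solutions of one sign in every dimension.
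\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the critical problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
-\Delta_p u+(-\Delta_p)^{s} u & = & \lambda|u|^{q-2}u+|u|^{p^*-2}u & \mbox{ in }\Omega,\\
u & = & 0 & \mbox{ in } \R^N\setminus\Omega.
\end{array}
\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is open, bounded and smooth, $0<s<1<p<N$, $\lambda>0$ and $1<q<p^*=\frac{Np}{N-p}$. We write $p'=\frac p{p-1}$ and
\begin{equation}\label{qs}
q_s:=p+\frac{sp^2}{N-p}=(1-s)p+sp^*.
\end{equation}
Under the dilations which preserve $\|\nabla u\|_p$, the Gagliardo energy of $u$ scales like $\int|u|^{q_s}$.

Problem \eqref{P} is the mixed counterpart of the problem of Br\'ezis and Nirenberg \cite{BN}. It was studied for $p=2$ by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}, and for general $p$ by da Silva, Fiscella and Viloria \cite{DFV}. For $q<p$, \cite[Theorem 1.1]{DFV} gives infinitely many solutions if $\lambda$ is small. For $q>p$, the hypothesis $m_{N,p,s}>\beta_{N,q,p}$ of \cite{DFV} is equivalent to
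\begin{equation}\label{old}
q>\max\{q_s,\,p^*-p'\}.
\end{equation}
Under \eqref{old}, \cite[Theorems 1.3 and 1.4]{DFV} give one nontrivial solution for every $\lambda>0$, and $\mathrm{cat}_\Omega(\Omega)$ solutions if $p\geq2$ and $\lambda$ is small. Without \eqref{old}, a solution is found for large $\lambda$. Any prescribed number of solutions is now known to exist for large $\lambda$, see \cite[Theorem 1.5]{FJT} and the comment after it.

Our aim is to decide for which $q$ the restrictions on $\lambda$ are needed. The main result is the following.

\begin{theorem}\label{main}
Let $N\ge p+p^2(1-s)$, let $q\in(1,p^*)$ and let $\Omega$ be star-shaped.

Then the following statements are equivalent:
\begin{itemize}
\item[$(a)$] problem \eqref{P} has a nontrivial solution for every $\lambda>0$;
\item[$(b)$] problem \eqref{P} has infinitely many solutions for every $\lambda>0$;
\item[$(c)$] $q\notin[p,q_s]$.
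\end{itemize}
The implication $(c)\Rightarrow(b)$ does not require $\Omega$ to be star-shaped.
\end{theorem}

The condition on $N$ is equivalent to $q_s\ge p^*-1$. Hence Theorem \ref{main} follows at once from the next three theorems, each of which also gives information in the other dimensions. We begin with the sublinear case.

\begin{theorem}\label{Tsub}
Let $q\in(1,p)$.

Then, for every $\lambda>0$, problem \eqref{P} has a sequence of solutions with negative energy which tends to zero in the energy space and in $L^\infty(\Omega)$.
\end{theorem}

Theorem \ref{Tsub} removes the smallness of $\lambda$ from \cite[Theorem 1.1]{DFV}. That restriction is still present in \cite[Appendix A]{BBD1}. The proof adapts the truncation method of Wang \cite{Wang}.

Next we turn to nonexistence. After a translation, \emph{star-shaped} means that $t\Omega\subset\Omega$ for $0<t\le1$. \emph{Strictly star-shaped} means that moreover $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outer normal.

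\begin{theorem}\label{Tnon}
Let $\Omega$ be star-shaped.

Then there is $\lambda_0=\lambda_0(N,p,s,\Omega)>0$ such that, for $0<\lambda<\lambda_0$:
\begin{itemize}
\item[$(i)$] if $N\ge p+p^2(1-s)$ and $p\le q\le q_s$, problem \eqref{P} has no nontrivial solution;
\item[$(ii)$] if $p\le q\le q_s$, it has no nontrivial nonnegative solution;
\item[$(iii)$] if $\Omega$ is strictly star-shaped and $p\le q\le\max\{q_s,p^*-p'\}$, it has no nontrivial nonnegative solution.
\end{itemize}
\end{theorem}

The closest earlier result that we know is due to Biswas \cite[Corollary 1.5]{Bi}, for $q=p=2$, where the Pohozaev identity suffices. For $q>p$ the two sides of that identity have different homogeneity. We overcome this by proving the reverse inequality $\|u\|_{q_s}^{q_s}\le C[u]_{s,p}^p$ for solutions, with no bound on their energy and, in case $(i)$, no assumption on their sign. Part $(iii)$ shows that \eqref{old} cannot be weakened for solutions of one sign, in any dimension.

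Above the threshold we have the following multiplicity result.

\begin{theorem}\label{Tsup}
Let $\max\{q_s,p^*-1\}<q<p^*$.

Then, for every $\lambda>0$, problem \eqref{P} has a sequence of solutions whose energy tends to $+\infty$.
\end{theorem}

For $p=2$, with the additional assumption $s>1/2$ if $N=3$, Bhakta, Biswas and Das \cite{BBD2} proved compactness and found infinitely many sign-changing solutions in this range. They use the Caffarelli--Silvestre extension, which is a linear tool. They also ask whether compactness holds for all $q>2$ and all $\lambda>0$. Theorem \ref{Tnon} gives a negative answer, see Remark \ref{question}.

Like \cite{BBD2}, we follow the scheme of Devillanova and Solimini \cite{DS}, extended to the $p$-Laplacian by Cao, Peng and Yan \cite{CPY}: concentration is excluded by a local Pohozaev argument on a well chosen ball. Here the required estimates come from a recurrence on level sets. We need neither a profile decomposition nor potential estimates.

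In a ball one can go further in low dimensions.

\begin{theorem}\label{Tball}
Let $\Omega$ be a ball and let $q_s<q<p^*$. If $N\le3$, assume also that $q>p^*-p'$.

Then, for every $\lambda>0$, problem \eqref{P} has infinitely many sign-changing solutions.
\end{theorem}

This covers the whole range \eqref{old}. If $N\ge4$ and $q_s<q\le p^*-p'$, it gives infinitely many solutions for small $\lambda$, although none has constant sign. The use of symmetries goes back to Fortunato and Jannelli \cite{FJ}. We combine it with the entire solutions of Clapp and Lopez Rios \cite{CL}.

We do not obtain a complete classification when $N<p+p^2(1-s)$. In those dimensions we leave open the existence of infinitely many solutions for $q_s<q\le p^*-1$ outside Theorem \ref{Tball}, and the existence of sign-changing solutions for $p<q\le q_s$ and small $\lambda$.

Section \ref{sec2} contains the functional setting, the level set estimate and a Pohozaev inequality. Theorems \ref{Tsub}, \ref{Tnon}, \ref{Tsup} and \ref{Tball} are proved in Sections \ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.

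\section{Variational setting}\label{sec2}

We write $\wt u(x,y)=u(x)-u(y)$, $d\mu=|x-y|^{-N-sp}\,dx\,dy$ and
$$
[u]^p=[u]_{s,p}^p=\iint_{\R^{2N}}|\wt u|^p\,d\mu,\qquad
\A(u,\varphi)=\iint_{\R^{2N}}|\wt u|^{p-2}\wt u\,\wt\varphi\,d\mu .
$$
The space $\X$ consists of the functions of $W^{1,p}(\R^N)$ which vanish a.e.\ outside $\Omega$. It is uniformly convex with the norm $\|u\|=(\|\nabla u\|_p^p+[u]^p)^{1/p}$. The derivative of $\frac1p\|u\|^p$ is
$$
\langle\mathcal Lu,\varphi\rangle=\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+\A(u,\varphi).
$$
This is the normalization of \cite{DFV}; a positive constant in front of $\A$ would not affect the results. We shall use that
\begin{equation}\label{Splus}
u_n\rightharpoonup u\ \text{ and }\ \langle\mathcal Lu_n,u_n-u\rangle\to0\quad\Longrightarrow\quad u_n\to u\ \text{ in }\X.
\end{equation}
Indeed, convexity gives $\limsup\|u_n\|\le\|u\|$.

For $a\in(0,\infty]$ we set
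$$
f_a(t)=|t|^{q-2}t\left(\lambda+\min\{|t|,a\}^{p^*-q}\right),\qquad F_a(t)=\int_0^tf_a,\qquad
J_a(u)=\frac1p\|u\|^p-\int F_a(u).
$$
We omit the index when $a=\infty$. Thus $J$ is the energy of \eqref{P}, and solutions of \eqref{P} are the critical points of $J$. We have
\begin{gather}
|f_a(t)|\le(1+\lambda)\max\{1,|t|\}^{p^*-1},\label{growth}\\
NF_a(t)-\frac{N-p}{p}\,tf_a(t)\ge\lambda N\Big(\frac1q-\frac1{p^*}\Big)|t|^q,\quad\text{with equality if }a=\infty.\label{defect}
\end{gather}
The second inequality holds because $(f_a(t)-\lambda t^{q-1})/t^{p^*-1}$ is nonincreasing for $t>0$.

\begin{lemma}\label{basic}
Let $v\in\X$. Then:
\begin{itemize}
\item[$(i)$] $[v]\le C|\{v\ne0\}|^{(1-s)/N}\|\nabla v\|_p$;
\item[$(ii)$] if $v$ vanishes on at least half of a ball $B_r$, then $\int_{B_r}|v|^p\le Cr^{sp}[v]^p$. In particular $\|v\|_p\le C_\Omega[v]$.
\end{itemize}
\end{lemma}

\begin{proof}
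Splitting the integral at $|x-y|=r$ gives $[v]^p\le Cr^{p(1-s)}\|\nabla v\|_p^p+Cr^{-sp}\|v\|_p^p$. For $r=|\{v\neq0\}|^{1/N}$ the H\"older and Sobolev inequalities give $\|v\|_p\le Cr\|\nabla v\|_p$, whence $(i)$. For $(ii)$, restrict the double integral to $x\in B_r$ and $y\in B_r\cap\{v=0\}$.
\end{proof}

For $u\in\X$ and $j\in\mathbb Z$ we introduce the notation
$$
t_j=2^j,\qquad m_j=|\{|u|>t_j\}|,\qquad L_ju=\sgn(u)\min\{(|u|-t_j)^+,t_j\}.
$$
The layers $L_ju$ are nondecreasing functions of $u$ and add up to $u$. This fact and the Sobolev inequality give
\begin{equation}\label{layers}
\sum_j\|\nabla L_ju\|_p^p\le\|\nabla u\|_p^p,\qquad \sum_j[L_ju]^p\le[u]^p,\qquad t_j^{p^*}m_{j+1}\le C\|\nabla L_ju\|_p^{p^*}.
\end{equation}
For $j\geq 0$ we also set
$$
e_j=e_j(u)=t_j\int_{\{|u|>t_j\}}|u|^{p^*-1},\qquad\text{so that}\qquad t_j^{p^*}m_j\le e_j\le\int_{\{|u|>t_j\}}|u|^{p^*}.
$$

\begin{lemma}\label{recurrence}
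Let $u$ be a critical point of $J_a$. Then, with $C=C(N,p,\lambda)$,
\begin{equation}\label{ej}
\|\nabla L_ju\|_p^p\le Ce_j,\qquad m_{j+1}\le Ct_j^{-p^*}e_j^{p^*/p}\qquad(j\ge0).
\end{equation}
For every $\delta\in(0,1)$ there is $\eta=\eta(N,p,\lambda,\delta)>0$ such that, if $j_0\geq0$ and $e_j\le\eta$ for $j_0\le j<j_1$, then
\begin{equation}\label{decay}
e_j\le\|u\|_{p^*}^{p^*}\left[(t_j/t_{j_1})^{1-\delta}+(t_{j_0}/t_j)^{1/\delta}\right]\qquad(j_0\le j\le j_1).
\end{equation}
Moreover, $u\in L^r(\Omega)$ for every $r<\infty$.
\end{lemma}

\begin{proof}
We test the equation with $L_ju$. Since $\A(u,L_ju)\ge0$, \eqref{growth} and \eqref{layers} give \eqref{ej}. Hence, for $j\ge1$,
$$
e_j-\tfrac12e_{j+1}=t_j\int_{\{t_j<|u|\le t_{j+1}\}}|u|^{p^*-1}\le Ct_j^{p^*}m_j\le Ce_{j-1}^{p^*/p}.
$$
Thus $e_j\le\tau e_{j-1}+\frac12e_{j+1}$ for $j_0<j<j_1$, where $\tau=C\eta^{p^*/p-1}$. Choose $\eta$ so small that $\tau\le1-2^{-\delta}$ and $\tau\le2^{-1-1/\delta}$. The right-hand side $y_j$ of \eqref{decay} then satisfies $y_j\ge\tau y_{j-1}+\frac12y_{j+1}$, and $y_j\ge e_j$ for $j=j_0,j_1$. As $\tau+\frac12<1$, the difference $e_j-y_j$ cannot have a positive maximum. This proves \eqref{decay}.

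Finally $e_j\to0$, so we may fix $j_0$ large and let $j_1\to\infty$. We get $m_j=O(t_j^{-p^*-1/\delta})$ for every $\delta\in(0,1)$.
\end{proof}

The next inequality is obtained by domain variations, in the spirit of \cite{RS,Wagner}. It requires no regularity of $\nabla u$.

\begin{lemma}\label{poho}
Let $u$ be a critical point of $J_a$. Let $Y$ be a smooth vector field on $\R^N$ with bounded first and second derivatives, whose flow satisfies $\phi_t(\Omega)\subset\Omega$ for $t\ge0$. Then
\begin{multline*}
\int\Big(\frac1p|\nabla u|^p\dv Y-|\nabla u|^{p-2}\nabla u\cdot DY\nabla u\Big)+\frac1p\iint|\wt u|^pK_Y\,d\mu\\
\ge\int F_a(u)\dv Y+\frac1{p'}\limsup_{t\to0^+}\frac1t\int_{\Omega\setminus\phi_t(\Omega)}|\nabla u|^p,
\end{multline*}
where $K_Y(x,y)=\dv Y(x)+\dv Y(y)-(N+sp)\dfrac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}$.
\end{lemma}

\begin{proof}
The function $u^t=u\circ\phi_{-t}$ belongs to $\X$ for $t\geq0$. The quantity $\frac1p|\xi'|^p-\frac1p|\xi|^p-|\xi|^{p-2}\xi\cdot(\xi'-\xi)$ is nonnegative, and it equals $\frac1{p'}|\xi|^p$ for $\xi'=0$. We apply this to the gradients and to the differences of $u$ and $u^t$, and use the equation. This gives
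$$
\frac1p\|u^t\|^p-\frac1p\|u\|^p\ge\int f_a(u)(u^t-u)+\frac1{p'}\int_{\Omega\setminus\phi_t(\Omega)}|\nabla u|^p.
$$
Now divide by $t$ and let $t\to0^+$. On the left we change variables by $\phi_t$. The measure $d\mu$ is multiplied by $1+tK_Y+O(t^2)$, uniformly in $(x,y)$, so the limit is the left-hand side of the statement. On the right, $(u^t-u)/t\to-Y\cdot\nabla u$ in $L^p$, while $f_a(u)\in L^{p'}$ by Lemma \ref{recurrence}. Finally $F_a(u)\in W^{1,1}(\R^N)$ has compact support, so $-\int f_a(u)\,Y\cdot\nabla u=\int F_a(u)\dv Y$.
\end{proof}

\section{Sublinear case}\label{sec3}

Here $q\in(1,p)$ and $\lambda>0$ is arbitrary. We fix $a>0$ with $a^{p^*-q}<\lambda(p-q)/q$. Then, for some $c>0$,
\begin{equation}\label{subf}
|f_a(t)|\le C|t|^{q-1},\qquad F_a(t)-\frac1p\,tf_a(t)\ge c|t|^q .
\end{equation}

\begin{lemma}\label{small}
For every $\varepsilon>0$, every critical point $u$ of $J_a$ with $\|u\|_p$ sufficiently small satisfies $\|u\|_\infty\le\varepsilon$.
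\end{lemma}

\begin{proof}
Let $h_i=\varepsilon(1-2^{-i-1})$ and $y_i=\|(|u|-h_i)^+\|_p^p$ for $i\geq0$. On $\{|u|>h_{i+1}\}$ we have $|f_a(u)|\le C_\varepsilon|u|^{p-1}$ and $\varepsilon/2\le|u|\le2^{i+3}(|u|-h_i)$. Testing with $\sgn(u)(|u|-h_{i+1})^+$, we find
$$
\|\nabla(|u|-h_{i+1})^+\|_p^p+|\{|u|>h_{i+1}\}|\le C_\varepsilon2^{ip}y_i .
$$
By the H\"older and Sobolev inequalities, $y_{i+1}\le C_\varepsilon(2^{ip}y_i)^{1+p/N}$. Hence $y_i\to0$ if $y_0\le\|u\|_p^p$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsub}]
By \eqref{subf} and \eqref{Splus}, the even functional $J_a$ is coercive, bounded below and satisfies the Palais--Smale condition. It is negative on the small spheres of any finite dimensional subspace. By Clark's theorem \cite{Clark}, the numbers
$$
c_k=\inf\Big\{\sup_AJ_a:\ A\subset\X\setminus\{0\}\text{ closed, symmetric, of genus}\ge k\Big\}
$$
are negative critical values. Let $u_k$ be corresponding critical points.

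The embedding into $L^q$ is compact. So, for every $\varepsilon>0$, we have $\|u\|_q\le\varepsilon\|u\|$ on some closed subspace of finite codimension. Every set whose genus exceeds that codimension meets the subspace. Therefore $c_k\ge\inf_{t\ge0}(t^p/p-C\varepsilon^qt^q)$ for large $k$, and $c_k\to0$. By \eqref{subf},
$$
\|u_k\|^p\le C\|u_k\|_q^q\le C\int\Big(F_a(u_k)-\frac1pu_kf_a(u_k)\Big)=-Cc_k\to0 .
$$
Lemma \ref{small} gives $\|u_k\|_\infty\to0$. As soon as $\|u_k\|_\infty\le a$, the function $u_k$ solves \eqref{P} and $J(u_k)=c_k<0$.
\end{proof}

\section{Linear and superlinear cases: nonexistence}\label{sec4}

In this section $0<\lambda\le1$, $q\in[p,p^*)$ and $u$ solves \eqref{P}. Constants depend only on $N,p,s,\Omega$.

If $\Omega$ is star-shaped, Lemma \ref{poho} applies to $Y(x)=-x$, for which $K_Y=-(N-sp)$. We combine it with $\|u\|^p=\int uf(u)$, with \eqref{defect} and with $N(\frac1q-\frac1{p^*})\le1$. The result is
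\begin{equation}\label{global}
(1-s)[u]^p+\frac1{p'}\mathcal B\le\lambda\|u\|_q^q,\qquad\text{where }\ \mathcal B:=\limsup_{t\to0^+}\frac1t\int_{\Omega\setminus e^{-t}\Omega}|\nabla u|^p .
\end{equation}

We need to bound $\|u\|_q^q$ by the left-hand side. The idea is that a solution cannot stay at height $t$ on most of a ball much larger than $t^{-p/(N-p)}$, unless high peaks of the opposite sign compensate. The test function below treats all heights together, which allows us to control those peaks.

\begin{proposition}\label{reverse}
Assume that $q_s\ge p^*-1$ or that $u\ge0$. Then
$$
\|u\|_{q_s}^{q_s}\le C[u]^p .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{basic} we have $\int_{\{|u|\le2\}}|u|^{q_s}\le C\|u\|_p^p\le C[u]^p$. It remains to estimate the integral over $\{|u|>2\}$. Let $R\geq1$ be a large number, to be chosen at the end. The constants $C$ do not depend on $R$.

\medskip
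$\bullet$ \emph{Step 1. Cut-off functions adapted to $u$.}
Since $\Omega$ is smooth and bounded, there is $\theta\in(0,\frac14]$ such that $|B_\ell(x)\cap\Omega|\le(1-2\theta)|B_\ell|$ for all $x\notin\Omega$ and $\ell>0$. For $j\ge0$ let $\ell_j=Rt_j^{-p/(N-p)}$ and $w_j=L_ju/t_j$, and let $v_j(x)$ be the mean of $w_j$ on $B_{\ell_j}(x)$. Then
$$
|v_j|\le1,\qquad|\nabla v_j|\le C/\ell_j,\qquad\|v_j\|_1\le m_j,\qquad[v_j]\le[w_j]\le[u]/t_j .
$$
We set
$$
\zeta_j=\min\big\{1,\theta^{-1}(|v_j|-1+2\theta)^+\big\},\qquad E_j=\{\zeta_j>0\},\qquad D_j=\{|v_j-w_j|>\theta\}.
$$
The choice of $\theta$ gives $E_j\subset\Omega$ and $|E_j|\le2m_j$. Jensen's inequality gives $\|v_j-w_j\|_p^p\le C\ell_j^{sp}[w_j]^p$. So, by \eqref{qs},
\begin{equation}\label{Dj}
|D_j|\le CR^{sp}\,t_j^{-q_s}[L_ju]^p .
\end{equation}
At the points outside $D_j$ we have the two implications
\begin{equation}\label{signs}
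\zeta_j>0\ \Longrightarrow\ \sgn v_j=\sgn u,\qquad\qquad|u|>t_{j+1}\ \Longrightarrow\ \zeta_j=1 .
\end{equation}

\medskip
$\bullet$ \emph{Step 2. The test function.}
Fix $\gamma$ with $p-1<\gamma<\min\{p,p^*-1\}$. Let $H$ be the odd function with $H(t)=1-(1+t)^{1-\gamma/(p-1)}$ for $t\ge0$. It is Lipschitz and increasing, $|H|<1$, and $H'(t)^{1-p}=C(1+|t|)^\gamma$. Given $0\le k\le n$, define
$$
\psi_{k-1}=0,\qquad\psi_j=(1-\zeta_j^p)\psi_{j-1}+\zeta_j^ph_j,\qquad h_j=2\sgn v_j-H(u/t_j)\qquad(k\le j\le n).
$$
Both $\zeta_j^p$ and $\zeta_j^p\sgn v_j$ are Lipschitz functions of $v_j$ and vanish outside $\Omega$. Hence $\psi_j\in\X$, $|\psi_j|\le3$ and $|\wt\psi_j|\le|\wt\psi_{j-1}|+C|\wt v_j|+C|\wt u|/t_j$. It follows that $[\psi_n]\le C[u]/t_k$, and so $|\A(u,\psi_n)|\le C[u]^p/t_k$.

Put $P_j=|\nabla u|^{p-2}\nabla u\cdot\nabla\psi_j$. By Young's inequality and $\ell_j^{-p}=R^{-p}t_j^{p^*-p}$,
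\begin{align*}
P_j&\le(1-\zeta_j^p)P_{j-1}+6p\,\zeta_j^{p-1}|\nabla\zeta_j||\nabla u|^{p-1}-\zeta_j^p\,t_j^{-1}H'(u/t_j)|\nabla u|^p\\
&\le P_{j-1}^++CR^{-p}\,t_j^{p^*-1}(1+|u|/t_j)^\gamma\,\mathbf 1_{E_j}.
\end{align*}
Since $|E_j|\le2m_j$, we have $\int_{E_j}(1+|u|/t_j)^\gamma\le Ct_j^{-\gamma}\int_{\{|u|>t_j\}}|u|^\gamma$. Testing \eqref{P} with $\psi_n$ therefore yields
\begin{equation}\label{tested}
\int f(u)\psi_n\le CR^{-p}\sum_{j=k}^nt_j^{p^*-1-\gamma}\int_{\{|u|>t_j\}}|u|^\gamma+\frac C{t_k}[u]^p .
\end{equation}
In the remaining steps we write $\vartheta=q_s-p^*+1$. Note that $\vartheta<1$.

\medskip
$\bullet$ \emph{Step 3. The case $u\ge0$.}
Take $n=k$. Then $\psi_k\ge0$, and $\psi_k\ge1$ on $\{u>t_{k+1}\}\setminus D_k$ by \eqref{signs}. Thus $\int f(u)\psi_k\ge t_k^{p^*-1}(m_{k+1}-|D_k|)$. Multiplying \eqref{tested} by $t_k^\vartheta$ and using \eqref{Dj}, we get
$$
t_k^{q_s}m_{k+1}\le CR^{sp}[L_ku]^p+CR^{-p}\,t_k^{q_s-\gamma}\int_{\{u>t_k\}}u^\gamma+Ct_k^{\vartheta-1}[u]^p .
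$$
We sum over $k\ge0$. By \eqref{layers} and $\gamma<q_s$,
$$
\int_{\{u>2\}}u^{q_s}\le CR^{sp}[u]^p+CR^{-p}\|u\|_{q_s}^{q_s}.
$$
For $R$ large the last term is absorbed.

\medskip
$\bullet$ \emph{Step 4. The case $\vartheta\ge0$.}
We claim that, on $\{|u|\le t_{n+2}\}$,
\begin{equation}\label{pointwise}
f(u)\psi_n\ge|u|^{p^*-1}\mathbf 1_{\{|u|>t_{k+1}\}}-C\sum_{j=k}^nt_j^{p^*-1}\mathbf 1_{D_j}.
\end{equation}
Fix a point $x$ of this set, and let $i\in[k,n]$ be the least index with $|u(x)|\le t_{i+2}$. If $x\in D_j$ for some $j\in[i,n]$, then \eqref{pointwise} holds because $|f(u)\psi_n|+|u|^{p^*-1}\le Ct_i^{p^*-1}$ at $x$.

Otherwise, by \eqref{signs}, for each $j\in[i,n]$ we have at $x$ either $\zeta_j=0$ or $h_j\sgn u\ge1$. If $|u(x)|\le t_{k+1}$, then $i=k$, and the recursion gives $\psi_n\sgn u\ge0$. If $|u(x)|>t_{k+1}$, then $|u(x)|>t_{i+1}$. So $\zeta_i=1$ and $\psi_i=h_i$ at $x$, and the recursion gives $\psi_n\sgn u\ge1$. This proves the claim.

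Let $I_k=\int_{\{|u|>t_k\}}|u|^{p^*-1}$. We insert \eqref{pointwise} in \eqref{tested} and let $n\to\infty$. The integral of $f(u)\psi_n$ over $\{|u|>t_{n+2}\}$ tends to zero. Using \eqref{Dj} and $\gamma<p^*-1$, we obtain
\begin{equation}\label{Ik}
I_{k+1}\le CR^{-p}I_k+CR^{sp}\sum_{j\ge k}t_j^{-\vartheta}[L_ju]^p+\frac C{t_k}[u]^p .
\end{equation}
Also $I_0\le I_1+C\|u\|_p^p\le I_1+C[u]^p$.

If $\vartheta=0$, put $\Sigma=I_1$ and take $k=0$ in \eqref{Ik}. If $\vartheta>0$, put $\Sigma=\sum_{k\ge1}t_k^\vartheta I_k$, multiply \eqref{Ik} by $t_k^\vartheta$ and sum over $k\ge0$. In both cases $\Sigma$ is comparable with $\int_{\{|u|>2\}}|u|^{q_s}<\infty$, and \eqref{layers} gives
$$
\Sigma\le CR^{-p}\Sigma+CR^{sp}[u]^p .
$$
We conclude by taking $R$ large.
\end{proof}

For part $(iii)$ we estimate $\int f(u)$ by the boundary term $\mathcal B$. For the Laplacian this idea is due to Br\'ezis and Nirenberg \cite{BN}.

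\begin{lemma}\label{flux}
Let $\Omega$ be strictly star-shaped, $p^*-p'>p$ and $u\ge0$. Then
$$
\int u^{p^*-p'}\le C\left(\mathcal B+[u]^p\right).
$$
\end{lemma}

\begin{proof}
Let $\Phi=\int f(u)$ and $d(x)=\mathrm{dist}(x,\R^N\setminus\Omega)$. Testing with $\min\{u,t\}$ gives $\|\nabla\min\{u,t\}\|_p^p\le t\Phi$. By the Chebyshev, Sobolev and Hardy inequalities,
\begin{equation}\label{weak}
t^{p^*}|\{u>t\}|\le C\min\big\{t\Phi,(t\Phi)^{N/(N-p)}\big\},\qquad\int_{\{u>t\}}d^{-p}\le C\Phi\,t^{1-p}.
\end{equation}
The assumption $p^*-p'>p$ means that $N<p^2$, that is, $p'<N/(N-p)$. We multiply the first inequality by $t^{-p'-1}$ and integrate over $(0,\infty)$, obtaining $\int u^{p^*-p'}\le C\Phi^{p'}$.

To bound $\Phi$, we test with $\varphi=\min\{1,d/\tau\}$ and let $\tau\to0$. By strict star-shapedness, $\{0<d<3\tau\}\subset\Omega\setminus e^{-C\tau}\Omega$ for small $\tau$. Hence
$$
\limsup_{\tau\to0}\frac1\tau\int_{\{d<3\tau\}}|\nabla u|^p\le C\mathcal B,
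$$
which is finite by \eqref{global}. By H\"older's inequality, the local term is at most $C\mathcal B^{1/p'}+o(1)$.

In $\A(u,\varphi)$ it suffices, by symmetry, to consider the pairs with $\wt\varphi>0$. Those with $|x-y|<d(x)/2$ satisfy $0<d(x)<2\tau$ and $|x-y|<\tau$. On this set, the integrals of $|\wt u|^p$ and $|\wt\varphi|^p$ with respect to $\mu$ are $O(\tau^{1+p(1-s)})$ and $O(\tau^{1-sp})$. By H\"older's inequality these pairs contribute $O(\tau^{p(1-s)})$. For the other pairs we use $|\wt u|^{p-2}\wt u\,\wt\varphi\le u(x)^{p-1}$ and integrate in $y$. Thus
$$
\Phi\le C\mathcal B^{1/p'}+C\int_\Omega u^{p-1}d^{-sp}.
$$
By H\"older's inequality and \eqref{weak}, $\int_{\{u>t\}}d^{-sp}\le C(\Phi t^{1-p})^s|\{u>t\}|^{1-s}$. Therefore
$$
\int_\Omega u^{p-1}d^{-sp}\le C\Phi^s\int_0^\infty t^{(p-1)(1-s)-1}\min\{1,t^{-p}\|u\|_p^p\}^{1-s}\,dt=C\Phi^s\|u\|_p^{(p-1)(1-s)}.
$$
Young's inequality and Lemma \ref{basic} now give $\Phi^{p'}\le C(\mathcal B+[u]^p)$.
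\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnon}]
Let $\bar q=q_s$ in cases $(i)$ and $(ii)$, and $\bar q=\max\{q_s,p^*-p'\}$ in case $(iii)$. Since $|u|^q\le|u|^p+|u|^{\bar q}$, Lemma \ref{basic}, Proposition \ref{reverse} and Lemma \ref{flux} give $\|u\|_q^q\le C([u]^p+\mathcal B)$. By \eqref{global},
$$
[u]^p+\mathcal B\le C\lambda\left([u]^p+\mathcal B\right)<\infty .
$$
Hence $u=0$ if $\lambda<\min\{1,1/C\}$.
\end{proof}

\begin{remark}\label{question}\rm
Let $p=2$, $2<q\le2+\frac{4s}{N-2}$, $0<\lambda<\lambda_0$, and let $\Omega$ be star-shaped. Replace $2^*$ in \eqref{P} by exponents increasing to $2^*$. The nonnegative mountain pass solutions of these problems are bounded in $\X$ and bounded away from zero. By Theorem \ref{Tnon}$(ii)$ they have no convergent subsequence. So the compactness theorem of \cite{BBD2} does not extend to all $q>2$, in any dimension. For $N\ge6-4s$ its range of exponents is optimal.
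\end{remark}

\section{Superlinear case: solutions with large energy}\label{sec5}

In this section $\lambda>0$ is fixed and $\max\{q_s,p^*-1\}<q<p^*$. We first prove compactness for critical points of the truncated functionals.

\begin{proposition}\label{compact}
Let $a_n\in(0,\infty]$ and let $u_n$ be a critical point of $J_{a_n}$. If $\{u_n\}_n$ is bounded in $\X$, then it has a strongly convergent subsequence.
\end{proposition}

\begin{proof}
Let $b=p^*-q$ and $\kappa=p^*-q_s=p(1-s)p^*/N$. Since $b<\min\{1,\kappa\}$, we can choose $\alpha$ and $\delta\in(0,1)$ with
$$
b+\delta p^*<\alpha<\min\{1-\delta,\kappa\}.
$$
Let $\eta$ be given by Lemma \ref{recurrence}. Constants do not depend on $n$.

Up to a subsequence, $u_n\to u_0$ weakly and a.e., and $|u_n|^{p^*-1}\to|u_0|^{p^*-1}$ in $L^1$. Fix $j_0\geq0$ with $\int_{\{|u_0|\ge t_{j_0}\}}|u_0|^{p^*}<\eta$. Then $\limsup_ne_j(u_n)<\eta$ for each $j\ge j_0$, so
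$$
j_n:=\inf\{j\ge j_0:\ e_j(u_n)>\eta\}\to\infty .
$$
If $j_n=\infty$ along a subsequence, \eqref{decay} shows that this subsequence is bounded in $L^{p^*+1}$. It then converges in $L^{p^*}$, and in $\X$ by \eqref{Splus}.

Suppose instead that $j_n<\infty$ for all large $n$. We shall reach a contradiction. We take $n$ large, write $u=u_n$ and $a=a_n$, and set
$$
M=t_{j_n},\qquad T=t_i\in[2M^\delta,4M^\delta),\qquad r=M^{-\alpha/(N-p)},\qquad\Xi=T^{p^*}r^{N-p}=T^{p^*}M^{-\alpha}.
$$
Thus $M\to\infty$, $r\to0$ and $\Xi=o(M^{-b})$. We split $u=v+w$, where $w=\sum_{j\ge i}L_ju=\sgn(u)(|u|-T)^+$ and $|v|\le T$.

\medskip
$\bullet$ \emph{Step 1. Estimates above height $T$.}
For $j\ge i-1$ we have $t_j^{-1/\delta}\le M^{-1}$. So \eqref{decay} and the boundedness of $e_j$ give
$$
e_j\le C\min\{1,(t_j/M)^{1-\delta}\}\le C(t_j/M)^\alpha\qquad(j\ge i-1).
$$
For $j\ge i$, Lemma \ref{basic}, \eqref{ej} and $m_j\le Ct_j^{-p^*}$ then yield
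\begin{gather*}
[L_ju]^p\le Cm_j^{p(1-s)/N}e_j\le Ct_j^{\alpha-\kappa}M^{-\alpha},\\
\int|\nabla L_ju|^{p-1}\le Ce_j^{1/p'}m_j^{1/p}\le Ct_j^{-\frac N{N-p}}(t_j/M)^{\frac{\alpha(N-p+1)}{N-p}} .
\end{gather*}
Both bounds decay geometrically in $j$. Also, \eqref{ej} gives $m_i\le CM^{-(1-\delta)N/(N-p)}$. With $\omega=\frac{1-\delta-\alpha}{N-p}>0$, we conclude that
\begin{equation}\label{top}
[w]^p+e_i\le C\Xi,\qquad\int|\nabla w|^{p-1}\le Cr^{N-p+1},\qquad m_i\le Cr^NM^{-N\omega}.
\end{equation}

\medskip
$\bullet$ \emph{Step 2. A concentration point.}
For every $K>1$ we have $\eta<e_{j_n}\le K^{p^*-1}M^{p^*}m_{j_n}+C/K$. Hence $m_{j_n}\ge cM^{-p^*}$. Let $g=|L_{j_n-1}u|$ and $\varepsilon=M^{-p/(N-p)}$. Then $\|g\|_{p^*}\ge c$ and $\|\nabla g\|_p^p+\varepsilon^{-p}\|g\|_p^p\le C$. We tile $\R^N$ by cubes $Q$ of side $\varepsilon$ and apply the Sobolev inequality in each of them:
$$
c\le\sum_Q\int_Qg^{p^*}\le C\sup_Q\Big(\int_Qg^{p^*}\Big)^{p/N}\left(\|\nabla g\|_p^p+\varepsilon^{-p}\|g\|_p^p\right).
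$$
So $\int_Qg^{p^*}\ge c$ for some $Q$. Since $g\le\min\{|u|,M\}$ and $\varepsilon=o(r)$, there is $x_0$ with
\begin{equation}\label{lower}
\int_{B_r(x_0)}|u|^q\ge cM^{-b}.
\end{equation}
From now on all balls are centred at $x_0$. Let $\eta_1=\eta_1(N,p,\lambda)>0$ be a small constant, to be fixed in Step 4. Since $\|u\|_{p^*}\le C$, there is $\rho\in\{r,8r,8^2r,\dots\}$ with $\rho\le Cr$ and
\begin{equation}\label{annulus}
\int_{B_{8\rho}\setminus B_\rho}|u|^{p^*}\le\eta_1 .
\end{equation}

\medskip
$\bullet$ \emph{Step 3. The nonlocal energy near $x_0$.}
We claim that
\begin{equation}\label{nonlocal}
\iint_{B_{8\rho}\times\R^N}|\wt u|^p\,d\mu+\rho^{-sp}\int_{B_{8\rho}}|u|^p\le C\Xi .
\end{equation}
By \eqref{top}, $w$ vanishes on at least half of $B_{8\rho}$. So the second term is at most $CT^p\rho^{N-sp}+C[w]^p\le C\Xi$, by Lemma \ref{basic}.

For the first term we test with $\zeta^pv$, where $\zeta\in C_c^\infty(B_{16\rho};[0,1])$ equals $1$ on $B_{8\rho}$ and $|\nabla\zeta|\le C/\rho$. By \eqref{top} and Young's inequality,
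\begin{gather*}
\int f_a(u)\zeta^pv\le CT^{p^*}\rho^N+Ce_i\le C\Xi,\\
\int|\nabla u|^{p-2}\nabla u\cdot\nabla(\zeta^pv)\ge\int\zeta^p|\nabla v|^p-pT\int\zeta^{p-1}|\nabla\zeta|\left(|\nabla v|^{p-1}+|\nabla w|^{p-1}\right)\ge-C\Xi .
\end{gather*}
Hence $\A(u,\zeta^pv)\le C\Xi$. The integrand of $\A(u,\zeta^pv)$ is symmetric in $(x,y)$. Where $\zeta(x)\ge\zeta(y)$, Young's inequality bounds it from below:
$$
|\wt u|^{p-2}\wt u\,\Big(\zeta(x)^p(\wt u-\wt w)+v(y)\big(\zeta(x)^p-\zeta(y)^p\big)\Big)\ge\frac12\zeta(x)^p|\wt u|^p-C|\wt w|^p-CT^p|\wt\zeta|^p .
$$
Since $[\zeta]^p\le C\rho^{N-sp}$, \eqref{nonlocal} follows.

Now let $0\le\chi\le1$ be Lipschitz and vanish outside $B_{8\rho}$, with $|\nabla\chi|\le C/\rho$. Where $\chi(x)\ge\chi(y)$ we write $\wt{\chi u}=\chi(y)\wt u+u(x)\wt\chi$; the last term vanishes unless $x\in B_{8\rho}$. Moreover $\int|\wt\chi|^p|x-y|^{-N-sp}\,dy\le C\rho^{-sp}$. So H\"older's inequality and \eqref{nonlocal} give $\A(u,\chi u)\ge-C\Xi$. Testing with $\chi u$, we obtain
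\begin{equation}\label{cacc}
\int\chi|\nabla u|^p\le\int\chi\,uf_a(u)+\int|\nabla\chi||\nabla u|^{p-1}|u|+C\Xi .
\end{equation}

\medskip
$\bullet$ \emph{Step 4. The energy in an annulus.}
Fix an integer $k$ with $kp\omega\ge1$. Take concentric annuli
$$
B_{8\rho}\setminus B_\rho=A_0\supset A_1\supset\dots\supset A_k=B_{4\rho}\setminus B_{2\rho}
$$
with equally spaced radii, and put $y_l=\|u\|_{L^{p^*}(A_l)}^p+\|\nabla u\|_{L^p(A_l)}^p$. Let $\zeta$ be a cut-off function equal to $1$ on $A_l$ and supported in $A_{l-1}$, with $|\nabla\zeta|\le C/\rho$. By \eqref{cacc} with $\chi=\zeta^p$, \eqref{growth} and Young's inequality,
$$
\|\nabla(\zeta u)\|_p^p\le C_1\int\zeta^p|u|^{p^*}+C\rho^{-p}\int_{A_{l-1}}|u|^p+C\Xi,\qquad C_1=C_1(p,\lambda).
$$
By \eqref{annulus}, the first integral is at most $\eta_1^{p/N}\|\zeta u\|_{p^*}^p$. We fix $\eta_1$ so small that this term is absorbed by means of the Sobolev inequality. By \eqref{top},
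$$
\rho^{-p}\int_{A_{l-1}}|u|^p\le CT^p\rho^{N-p}+\rho^{-p}m_i^{p/N}y_{l-1}\le C\Xi+CM^{-p\omega}y_{l-1}.
$$
Thus $y_l\le C\Xi+CM^{-p\omega}y_{l-1}$. As $y_0\le C$, we arrive at
\begin{equation}\label{yk}
y_k\le C\Xi+CM^{-1}\le C\Xi .
\end{equation}

\medskip
$\bullet$ \emph{Step 5. The Pohozaev inequality.}
If $B_{4\rho}$ does not meet $\partial\Omega$, let $z=x_0$. Otherwise, as in \cite{DS}, we move the centre outside $\Omega$: we pick $\bar x\in B_{4\rho}\cap\partial\Omega$ and let $z=\bar x+\rho\nu(\bar x)$. Then $(x-z)\cdot\nu(x)=-\rho+O(\rho^2)<0$ on $B_{4\rho}\cap\partial\Omega$.

Let $\chi\in C_c^\infty(B_{4\rho};[0,1])$ equal $1$ on $B_{2\rho}$, with $|\nabla\chi|\le C/\rho$, and let $Y=\chi(x)(x-z)$. Since $Y\cdot\nu\le0$ on $\partial\Omega$, Lemma \ref{poho} applies. We have $|DY-\chi\,\mathrm{Id}|\le C\mathbf 1_{A_k}$. The kernel $K_Y$ is uniformly bounded, and vanishes unless $x$ or $y$ lies in $B_{4\rho}$. Also $\int_{A_k}F_a(u)\le C(\rho^N+y_k)$. So \eqref{nonlocal} and \eqref{yk} give the first inequality in
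$$
N\int\chi F_a(u)\le\frac{N-p}p\int\chi|\nabla u|^p+C\Xi\le\frac{N-p}p\int\chi\,uf_a(u)+C\Xi .
$$
The second one follows from \eqref{cacc}, because $\rho^{-1}\int_{A_k}|\nabla u|^{p-1}|u|\le Cy_k$. By \eqref{defect} we get $\int\chi|u|^q\le C\Xi=o(M^{-b})$, which contradicts \eqref{lower}.
\end{proof}

To produce large critical values we need the following lemma. It is a nonlinear form of the finite strict singularity of the Sobolev embedding, for which see \cite{LM}. The weak type estimate in its proof follows Ledoux \cite{Le}.

\begin{lemma}\label{oddmap}
For every $R>0$ there are $D\in\mathbb N$ and an odd continuous map $\Theta:\{u\in\X:\|u\|\le R\}\to\R^D$ such that $\Theta(u)=0$ implies $\|u\|_{p^*}\le1$.
\end{lemma}

\begin{proof}
For a dyadic cube $Q$ let $h_Q=|Q|^{-1/p^*}$ and $a_Q(u)=h_Q^{p^*-1}\int_Qu$. Note that $|a_Q(u)|\le\|u\|_{p^*}$. Let $\|u\|\le R$ and $\varepsilon>0$.

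Suppose first that $|a_Q(u)|\le\varepsilon$ for all $Q$. Given $t>0$, let $\ell$ be the least dyadic length with $\ell\ge(2\varepsilon/t)^{p^*/N}$. The means of $u$ on the dyadic cubes of side $\ell$ are at most $t/2$ in modulus. The Chebyshev and Poincar\'e inequalities then give $|\{|u|>t\}|\le C\ell^pt^{-p}R^p\le C\varepsilon^{p^*-p}R^pt^{-p^*}$. By \eqref{layers},
$$
\|u\|_{p^*}^{p^*}\le C\sup_{j\in\mathbb Z}\big(t_j^{p^*}m_j\big)^{p/N}\sum_{j\in\mathbb Z}\big(t_j^{p^*}m_j\big)^{p/p^*}\le C\big(\varepsilon^{p^*-p}R^p\big)^{p/N}R^p .
$$
We fix $\varepsilon$ so small that the right-hand side is at most $1$.

Next, if $|a_Q(u)|>\varepsilon$, then $h_Q^{p^*-1}\int_{Q\cap\{|u|>\varepsilon h_Q/2\}}|u|>\varepsilon/2$. For each $x$, the sum of $h_Q^{p^*-1}$ over the cubes $Q\ni x$ with $h_Q<2|u(x)|/\varepsilon$ is at most $C(|u(x)|/\varepsilon)^{p^*-1}$. So the number of cubes with $|a_Q(u)|>\varepsilon$ is at most $C(R/\varepsilon)^{p^*}$. Let $D$ be an integer larger than this bound.

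Choose distinct numbers $\xi_Q\in(0,1)$ and define
$$
\Theta(u)=\sum_Q\sgn(a_Q(u))\big(|a_Q(u)|-\varepsilon\big)^+\big(1,\xi_Q,\dots,\xi_Q^{D-1}\big).
$$
At most $D$ terms are nonzero, so $\Theta$ is odd and Lipschitz. If $\Theta(u)=0$, all the coefficients vanish, since Vandermonde matrices are invertible. Then $|a_Q(u)|\le\varepsilon$ for all $Q$, and $\|u\|_{p^*}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsup}]
Let $C_0=\sup\{\int F(u):u\in\X,\ \|u\|_{p^*}\le1\}$. Take any $R$ with $R^p/p>C_0$, and let $D$ and $\Theta$ be as in Lemma \ref{oddmap}. Fix a subspace $V\subset\X$ of dimension $D+1$. Since $q>p$, there is a closed ball $K$ of $V$, centred at $0$ and of radius $R_1>R$, such that $J_a\le0$ on $\partial K$ for all $a$. Let $\Gamma$ be the set of odd continuous maps $h:K\to\X$ which are the identity on $\partial K$, and put
$$
c_n=\inf_{h\in\Gamma}\max_{v\in K}J_n(h(v)),\qquad n\in\mathbb N .
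$$
For $h\in\Gamma$, the set $U=\{v\in K:\|h(v)\|<R\}$ is a bounded symmetric open neighbourhood of $0$ in $V$, and $\|h\|=R$ on $\partial U$. By the Borsuk--Ulam theorem, $\Theta\circ h$ vanishes somewhere on $\partial U$. Since $0\le F_n\le F$, we deduce that
$$
0<R^p/p-C_0\le c_n\le R_1^p/p .
$$
The function $f_n$ has subcritical growth and $qF_n(t)\le tf_n(t)$. So $J_n$ satisfies the Palais--Smale condition, by \eqref{Splus}. The equivariant deformation lemma \cite{Rab} gives a critical point $u_n$ of $J_n$ at level $c_n$, and $(\frac1p-\frac1q)\|u_n\|^p\le c_n$.

By Proposition \ref{compact}, a subsequence of $\{u_n\}_n$ converges in $\X$. By \eqref{growth}, the limit $u$ solves \eqref{P} and $J(u)\ge R^p/p-C_0$. As $R$ is arbitrarily large, the proof is complete.
\end{proof}

\section{Superlinear case: symmetric solutions}\label{sec6}

Here $\Omega$ is a ball centred at the origin and $q$ is as in Theorem \ref{Tball}. We put $\beta=N-q\frac{N-p}p$. The condition $q>q_s$ means $\beta<p(1-s)$, and $q>p^*-p'$ means $\beta<\frac{N-p}{p-1}$.

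For $k\ge2$ we choose a compact group $G_k\subset O(N)$ and a homomorphism $\sigma:G_k\to\{\pm1\}$ as follows.
\begin{itemize}
\item If $N\ge4$, write $\R^N=\mathbb C^2\times\R^{N-4}$. Then $G_k$ consists of the maps $(z_1,z_2,y)\mapsto(e^{i\theta_1}z_1,e^{i\theta_2}z_2,y)$ with $\theta_1-\theta_2\in\frac\pi k\mathbb Z$, and $\sigma=e^{ik(\theta_1-\theta_2)}$.
\item If $N\le3$, then $G_k$ is the dihedral group of order $2k$ acting on the first two coordinates, and $\sigma=\det$.
\end{itemize}
We call $u$ \emph{equivariant} if $u\circ g=\sigma(g)u$ for all $g\in G_k$. Let $\mathcal S_k$ be the infimum of $\|\nabla u\|_p^p/\|u\|_{p^*}^p$ over the nonzero equivariant $u\in\mathcal D^{1,p}(\R^N)$.

Consider the circles described by the rotations of the first two coordinates. On almost every such circle, an equivariant function has a zero in each closed arc of angle $\pi/k$. The one-dimensional Poincar\'e inequality gives
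\begin{equation}\label{angular}
\int\varpi\,\frac{|u|^p}{|x|^p}\le\Big(\frac\pi k\Big)^p\int\varpi\,|\nabla u|^p\qquad\text{for every radial weight }\varpi\ge0 .
\end{equation}

We use the following theorem of Clapp and Lopez Rios \cite{CL}. \emph{Let $G\subset O(N)$ be a closed group each of whose orbits is a point or has positive dimension. Let $\sigma:G\to\{\pm1\}$ be a continuous surjective homomorphism which is trivial on the isotropy group of some point. Then the equivariant Sobolev constant is attained, and a multiple of a minimizer solves $-\Delta_pW=|W|^{p^*-2}W$ in $\R^N$.} For $N\ge4$ these assumptions hold for $G_k$. We thus have an equivariant solution $W$ with $\|\nabla W\|_p^p=\|W\|_{p^*}^{p^*}=\mathcal S_k^{N/p}$.

\begin{lemma}\label{tail}
If $N\ge4$ and $k$ is large, then, with $\tau=p$,
\begin{equation}\label{tailW}
\int_{\{|x|>\varrho\}}\Big(|\nabla W|^p+\frac{|W|^p}{|x|^p}\Big)\le C\varrho^{-\tau}\qquad\text{for }\varrho\ge1 .
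\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cut-off function, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$. For $n>2R$ let $\xi=\chi\min\{|x|,n\}$, and test the equation of $W$ with $\xi^pW$. We have $\int\xi^p|W|^{p^*}\le C\|W\|_{L^{p^*}(B_R^c)}^{p^*-p}\|\nabla(\xi W)\|_p^p$. So, for a large fixed $R$, Young's inequality gives
$$
\int\xi^p|\nabla W|^p\le C_p\int|\nabla\xi|^p|W|^p\le C+C_p\Big(\frac\pi k\Big)^p\int\xi^p|\nabla W|^p .
$$
Here $C_p$ depends only on $p$, and $C$ does not depend on $n$. The last step uses $|\nabla\xi|\le\xi/|x|$ outside $B_{2R}$, together with \eqref{angular}. If $C_p(\pi/k)^p<1$, we let $n\to\infty$ and obtain $\int|x|^p|\nabla W|^p<\infty$. This and \eqref{angular} imply \eqref{tailW}.
\end{proof}

\begin{lemma}\label{level}
For every large $k$ and every $\lambda>0$, there is an equivariant $V\in\X\setminus\{0\}$ with $\sup_{t\ge0}J(tV)<\frac1N\mathcal S_k^{N/p}$.
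\end{lemma}

\begin{proof}
If $N\ge4$, let $W$ be as above. If $N\le3$, let $W$ be the Aubin--Talenti function with $\|\nabla W\|_p^p=\|W\|_{p^*}^{p^*}=\mathcal S^{N/p}$, where $\mathcal S$ is the Sobolev constant. It satisfies \eqref{tailW} with $\tau=\frac{N-p}{p-1}$. In both cases we can fix $\beta'$ with $\beta<\beta'<\min\{\tau,p(1-s)\}$.

Let $Z=\zeta\,\varepsilon^{-(N-p)/p}W(\cdot/\varepsilon)$, where $\zeta$ is a fixed radial cut-off function with small support, equal to $1$ near $0$. By \eqref{tailW} and the Sobolev inequality, for small $\varepsilon$,
$$
\|\nabla Z\|_p^p\le\|\nabla W\|_p^p+C\varepsilon^\tau,\qquad\|Z\|_{p^*}^{p^*}\ge\|W\|_{p^*}^{p^*}-C\varepsilon^\tau,\qquad\|Z\|_q^q\ge c\varepsilon^\beta .
$$
A dyadic partition of unity splits $Z$ into pieces $Z_l$, $l\ge0$, supported in $B_{2^{l+1}\varepsilon}$, with $2^l\varepsilon\le C$ and $\|\nabla Z_l\|_p^p\le C2^{-l\tau}$. By Lemma \ref{basic},
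$$
[Z_l]^p\le C(2^l\varepsilon)^{p(1-s)}2^{-l\tau}\le C\varepsilon^{\beta'}2^{-l(\tau-\beta')}.
$$
Summing the seminorms, we get $[Z]^p\le C\varepsilon^{\beta'}$.

If $N\ge4$, take $V=Z$ and $E=\mathcal S_k^{N/p}$. If $N\le3$, translate $Z$ into $\Omega$ inside one of the $2k$ wedges cut out by the mirrors of $G_k$. Let $V$ be its extension by odd reflections, and let $E=2k\mathcal S^{N/p}$. Equivariant functions vanish on the mirrors, so the Sobolev inequality in each wedge gives $E\le\mathcal S_k^{N/p}$. In both cases
$$
J(tV)\le\frac{t^p}p\big(E+C\varepsilon^{\beta'}\big)-\frac{t^{p^*}}{p^*}\big(E-C\varepsilon^{\beta'}\big)-c\lambda t^q\varepsilon^\beta .
$$
For $t$ below a small fixed $t_*>0$ this is at most $E/(2N)$. For $t\ge t_*$ it is at most $E/N+C\varepsilon^{\beta'}-c\lambda t_*^q\varepsilon^\beta$, which is less than $E/N$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tball}]
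Fix $k$ large. Since $q>p$, the restriction of $J$ to the equivariant functions has the mountain pass geometry. By Lemma \ref{level}, it has a Palais--Smale sequence $\{u_n\}_n$ at a level $c\in(0,\frac1N\mathcal S_k^{N/p})$. The sequence is bounded, because $qF(t)\le tf(t)$.

The projection $\Pi\varphi=\int_{G_k}\sigma(g)\,\varphi\circ g\,dg$ has norm one, and $\langle J'(u_n),\varphi\rangle=\langle J'(u_n),\Pi\varphi\rangle$. So $\{u_n\}_n$ is a Palais--Smale sequence for $J$ on all of $\X$. By \cite[Lemma 2.2]{DFV}, a bounded Palais--Smale sequence has a subsequence with $u_n\rightharpoonup u$ and $\nabla u_n\to\nabla u$ a.e. Hence $u$ is an equivariant solution of \eqref{P}.

If $u=0$, then $\|u_n\|_q\to0$, so both $\|u_n\|^p$ and $\|u_n\|_{p^*}^{p^*}$ tend to $Nc$. This gives $\mathcal S_k(Nc)^{p/p^*}\le Nc$, contrary to the bound on $c$. Thus $u\ne0$, and $u$ changes sign by equivariance. By \eqref{angular}, a nonzero function of $\X$ is equivariant for only finitely many $k$. Letting $k$ vary, we obtain infinitely many distinct solutions.
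\end{proof}

\end{document}
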